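\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\GSp{\operatorname{GSp}}
\def\Sp{\operatorname{Sp}}
\def\Gal{\operatorname{Gal}}
\def\Ind{\operatorname{Ind}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\wt{\operatorname{wt}}
\def\diag{\operatorname{diag}}
\def\As{{\rm As}\,}
\def\Re{\operatorname{Re}}
\def\N{{\rm N}}
\def\PSR{{\rm PSR}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\D{{\mathcal D}}
\def\Y{{\mathcal Y}}
\def\o{{\mathfrak o}}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}

\title{Asai cube gamma factors via Tate's functional equation}
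\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an \'etale cubic algebra over a local field $F$ of characteristic zero. S.-Y.~Chen identified the gamma factor that the zeta integrals of Piatetski-Shapiro--Rallis and Ikeda attach to a generic representation of $\GL_2(E)$ with the Galois gamma factor of its Asai cube. We give a simpler proof. For principal series, a single calculation, valid for every $F$ and $E$, reduces the identity to Tate's functional equation. The other cases follow by globalizing the Galois parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Fix a local field $F$ of characteristic zero, a non-trivial additive character $\psi$ of $F$, and an \'etale cubic $F$-algebra $E$ with an $F$-basis $\alpha$. An irreducible generic admissible representation $\Pi$ of $\GL_2(E)$ has two gamma factors of degree eight. The first, $\gamma(s,\As\Pi,\psi)$, comes from the Langlands parameter of $\Pi$ by tensor induction (\S\,\ref{S:Galois}). The second, $\gamma_\PSR(s,\As\Pi,\psi,\alpha)$, comes from the functional equation of the zeta integrals of \cite{PSR87} and \cite{Ike89} (\S\,\ref{SS:zeta}). We give a new proof of the following result \cite[Theorem 1.1]{Che}.

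\begin{thm}[Chen]\label{T:main}
For all $F,E,\psi,\alpha$ and $\Pi$ as above,
\[
\gamma_\PSR(s,\As\Pi,\psi,\alpha)=\omega_\Pi(\Delta)\,|\Delta|_F^{2s-1}\,\omega_{\mathbb K/F}(-1)\,\gamma(s,\As\Pi,\psi).
\]
Here $\Delta$ is the discriminant of the basis $\alpha$, $\omega_\Pi$ is the central character, and $\omega_{\mathbb K/F}$ is the character of $F^\times$ attached to the discriminant algebra $\mathbb K$ of $E$.
\end{thm}

\begin{rmk}
The split case is due to Ikeda \cite{Ike89} and Ramakrishnan \cite{Ram00}, and part of the case $E=F'\times F$ to Chen, Cheng and Ishikawa \cite{CCI}. Chen's proof starts from these results and from a spherical calculation for ramified cubic fields. It then uses the limit multiplicity theorem \cite{FLM}, a continuation principle of Beuzart-Plessis \cite{BP}, and the Langlands--Shahidi gamma factors together with their determination by Henniart and Lomel\'i \cite{HL}.

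None of these is needed below. About the zeta integrals we quote only their foundations: the local and global functional equations, the latter including the unramified formula. Besides Tate's thesis and the basic theory of $\GL_2$, we use the functional equation for representations of global Weil groups. For archimedean $F$ we use the continuation of complex powers. In residue characteristic $2$ we use the theorem of Langlands and Tunnell, on which \cite{HL} also rests. The consequences for $L$-factors and global $L$-functions follow from Theorem~\ref{T:main} as in \cite[\S\S\,5.3--5.4]{Che}.
\end{rmk}

\subsection{An outline of the proof}
For a principal series, the Galois gamma factor is a product of two Tate factors over $F$ and two over $E$. We locate these four factors in the zeta integrals. Tate's functional equation over $F$ turns the zeta integral into an average of a linear form $\ell$, which on the big cell is a Tate integral over $E$ (Lemma~\ref{L:orbit}). On suitable sections, the intertwining operator multiplies the Fourier transform by a character (Lemma~\ref{L:multiplier}). Tate's functional equation over $E$ then compares the two sides of the local functional equation (Proposition~\ref{P:principal}).

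Thus the theorem holds whenever $\Pi$ has no supercuspidal factor, however ramified $E$ and $\Pi$ may be. This leaves little to control in a global argument. In odd residue characteristic, cusp forms induced from Hecke characters suffice, and residue characteristic $2$ follows from the odd case (\S\,\ref{S:proof}).

Several of the ideas are borrowed. The comparison of a zeta integral with an integral over an open orbit follows Li, Liu, Su and Sun \cite{LLSS}; Wang \cite{Wan} treats the quadratic Asai integral in this way. Sections on the big cell whose Fourier transform is concentrated near matrices with zero diagonal were used by Hsieh and Yamana \cite{HY} in the split $p$-adic case. Lemma~\ref{L:multiplier} is a case of the known functional equation for symmetric matrices (see \cite{Ike17}, which builds on work of Sweet); we prove it because the exact constant matters. The global argument is modelled on \cite[\S\,3]{HL}, and the idea of moving $\Pi$ in a family is taken from \cite{BP} and \cite{Che}.

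\subsection{Notation}
Write $E=\prod_iE_i$ with fields $E_i$ of degree $d_i$, and $\Pi=\bigotimes_i\pi_i$. Let $\tr$ and $\N$ be the trace and norm of $E/F$. Put $|\cdot|=|\cdot|_F$, $|y|_E=|\N(y)|$, $\psi_E=\psi\circ\tr$ and $\omega=\omega_\Pi|_{F^\times}$. Let $y\mapsto y^\#$ be the quadratic map on $E$ with $yy^\#=\N(y)$. For a character $\chi$ of a local field, not necessarily unitary, $\wt(\chi)$ is the real number such that $\chi|\cdot|^{-\wt(\chi)}$ is unitary. In $\GL_2(E)$ we use the upper triangular subgroup $B$ and the elements
\[
{\bf a}(y)=\bp y&0\\0&1\ep,\quad {\bf t}(y)=\bp y&0\\0&y^\#\ep,\quad {\bf n}(x)=\bp1&x\\0&1\ep,\quad w=\bp0&-1\\1&0\ep .
\]
Let $K_1$ be the standard maximal compact subgroup of $\SL_2(E)$.

Measures on $F$ and $E$ are self-dual, $d^\times x=dx/|x|$, and $\check h(t)=\int h(x)\psi(-tx)\,dx$. Omitting the additive character from Tate's gamma factors, we have
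\begin{equation}\label{E:Tate}
\int_F h(x)\chi^{-1}(x)|x|^{-s}\,dx=\gamma(s,\chi)\int_{F^\times}\check h(t)\chi(t)|t|^s\,d^\times t,\qquad
\gamma(s,\chi)\gamma(1-s,\chi^{-1})=\chi(-1),
\end{equation}
and likewise over $E$ with $\psi_E$. For Schwartz functions $h$ this holds by meromorphic continuation. Tate's proof uses only Fubini's theorem. Hence, if $0<\Re(s)+\wt(\chi)<1$, it applies to every integrable $h$ for which both integrals converge absolutely. We also need the beta integral
\begin{equation}\label{E:beta}
\int_F\chi(x(1-x))\,|x(1-x)|^{-1}\,dx=\gamma(0,\chi^2)\,\gamma(0,\chi)^{-2}\qquad(0<\wt(\chi)<1/2).
\end{equation}

\section{Families of Whittaker functions}\label{S:families}

Let $\Ind(\chi_1,\chi_2)$ denote normalized induction from $B$. The Whittaker function of $\varphi\in\Ind(\chi_1,\chi_2)$ is the Jacquet integral
\[
W_\varphi(g)=\int_E\varphi(w{\bf n}(x)g)\psi_E(-x)\,dx ,
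\]
which converges absolutely if each component of $\chi_1\chi_2^{-1}$ has positive weight, and is continued holomorphically otherwise.

Assume that $\omega_\Pi$ is unitary. Let $m$ be the number of $\pi_i$ that are not supercuspidal; in the archimedean case this means all of them. Each of these is either equal to some $\Ind(\chi_{1,i},\chi_{2,i})$ or is its essentially square-integrable constituent. For $\lambda\in\D=\C^m$, let $\Pi_\lambda$ be obtained from $\Pi$ by replacing each such $\pi_i$ with
\[
\Ind\big(\chi_{1,i}|\cdot|_{E_i}^{\lambda_i},\ \chi_{2,i}|\cdot|_{E_i}^{-\lambda_i}\big).
\]
The central character does not depend on $\lambda$, and $\Pi$ is the generic constituent of $\Pi_0$. The two inducing characters have weights $r_i$ and $-r_i$, where $r_i=\wt(\chi_{1,i})+\Re(\lambda_i)$. Put $r(\lambda)=\max_i|r_i|$, with $r(\lambda)=0$ if $m=0$. For $c\in\R$, let $\D_c$ be the set of $\lambda$ for which every $r_i$ equals $c$. It is a translate of $(\sqrt{-1}\,\R)^m$.

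Fix a vector that is finite under the standard maximal compact subgroup, and let it vary with $\lambda$ in the compact picture. Let $W_\lambda$ be its Whittaker function in $\Pi_\lambda$. We recall some standard facts \cite[\S\S\,3, 5, 6]{JL}.

\begin{lemma}\label{L:Whittaker}
The function $\lambda\mapsto W_\lambda(g)$ is entire, and every Whittaker function of $\Pi$ occurs as some $W_0$. The integral
\[
\int_{E^\times}|W_\lambda({\bf a}(z)g)|\,|z|_E^{c-1/2}\,d^\times z
\]
converges for $c>r(\lambda)$, locally uniformly in $(c,\lambda,g)$.
\end{lemma}

The last assertion is the convergence of the Hecke integral. On a supercuspidal factor the integrand has compact support. On a factor $\Ind(\chi_1,\chi_2)$, the function $W_\lambda({\bf a}(z)g)$ is, locally in $\lambda$, a holomorphic multiple of
\[
|z|^{1/2}\int\Psi_g(zt,t^{-1})\,\chi_1(zt)\chi_2(t^{-1})\,d^\times t
\]
with $\Psi_g$ a Schwartz function. So the integral is dominated by a product of two Tate integrals.

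\section{Asai cube factors of Weil--Deligne representations}\label{S:Galois}

Tensor induction from $E_i$ to $F$ of the parameters of the $\pi_i$, followed by the tensor product over $i$, gives an eight-dimensional Weil--Deligne representation with determinant $\omega^4$. Its factors are defined as in \cite{Tat79}, and
\[
\gamma(s,\As\Pi,\psi)=\varepsilon(s,\As\Pi,\psi)\,L(1-s,\As\Pi^\vee)\,L(s,\As\Pi)^{-1}.
\]

For $\Pi_\lambda$, reducible or not, use the sum of the two inducing characters as the parameter of each induced factor. Let $\Gamma(s,\lambda)$ be the resulting right-hand side of Theorem~\ref{T:main}. The eight-dimensional representation is a sum of fixed representations twisted by $|\cdot|^{l(\lambda)}$, for certain linear forms $l$. So $\Gamma$ is meromorphic in $(s,\lambda)$. If $F$ is non-archimedean and $\lambda$ stays bounded, it is holomorphic for $\Re(s)\ll0$.

Moreover, $\Gamma(s,0)$ is the right-hand side of Theorem~\ref{T:main} for $\Pi$ itself. In the non-archimedean case, this holds because gamma factors do not depend on the monodromy operator. For a discrete series constituent $\pi$ of $\Ind(\chi_1,\chi_2)$ over $\R$, with parameter $\phi_\pi$, it is the usual multiplicativity
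\[
\gamma(s,\phi_\pi\otimes\tau,\psi)=\gamma(s,(\chi_1\oplus\chi_2)\otimes\tau,\psi)
\]
for representations $\tau$ of the Weil group of $\R$, a consequence of Euler's reflection and Legendre's duplication formulas.

Now let $\Pi=\Ind(\chi_1,\chi_2)$ for characters $\chi_1,\chi_2$ of $E^\times$, and put
\[
\mu_1(y)=\chi_1(y)\chi_2(y^\#),\qquad \mu_2(y)=\chi_2(y)\chi_1(y^\#),\qquad\text{so that}\quad\mu_1\mu_2=\omega\circ\N .
\]
The Weil group permutes the eight tensor products of eigenlines as it permutes the subsets of ${\rm Hom}_F(E,\overline F)$. Sorting the subsets by size decomposes the representation as
\[
\chi_1|_{F^\times}\oplus\chi_2|_{F^\times}\oplus\Ind_E^F\mu_1\oplus\Ind_E^F\mu_2 .
\]
Each induction contributes the Langlands constant of $E/F$, whose square is $\omega_{\mathbb K/F}(-1)$ \cite[\S\,30.4]{BH}. Hence
\begin{equation}\label{E:Galois}
\omega_{\mathbb K/F}(-1)\,\gamma(s,\As\Pi,\psi)=\gamma(s,\chi_1|_{F^\times})\,\gamma(s,\chi_2|_{F^\times})\,\gamma(s,\mu_1)\,\gamma(s,\mu_2).
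\end{equation}

\section{Asai cube factors of the local zeta integrals}

\subsection{Preliminaries}
Give the space $V=E^2$ of row vectors the symplectic form $\tr(x_1y_2-x_2y_1)$. The group $H=\GSp(V)$, with similitude character $\nu$, contains
\[
G=\{g\in\GL_2(E)\mid\det g\in F^\times\}.
\]
Write $\alpha=\{e_i\}$ and let $\{e_i^*\}$ be the dual basis. The symplectic basis $(e_i^*,0),(0,e_i)$ identifies $H$ with $\GSp_6(F)$. Let $K$ be its standard maximal compact subgroup. Let $P$ be the stabilizer of $X=0\oplus E$, and write $A(p)$ for the action of $p\in P$ on $X$.

Let $\Y$ be the space of $F$-linear endomorphisms of $E$ that are self-adjoint for the trace form. The unipotent radical $U$ of $P$ consists of the maps ${\bf u}(Y):(a,b)\mapsto(a,b+Y(a))$ with $Y\in\Y$. We identify $E^2$ with $\Y$ by
\[
Y_{x,y}(c)=xc+(y+c)^\#-y^\#-c^\#,\qquad\text{which over a splitting field is}\quad
\bp x_1&y_3&y_2\\y_3&x_2&y_1\\y_2&y_1&x_3\ep ,
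\]
and take $dY=dx\,dy$. The identities for $Y_{x,y}$ used below can all be read off from this matrix. For example, ${\bf u}(Y_{x,0})={\bf n}(x)$ and $Y_{1,1}(c)=\tr(c)$.

Choose $\eta\in\Sp(V)$ with
\[
(0,a+b)\eta=(3a,b)\qquad(a\in F,\ b\in E,\ \tr b=0).
\]
The double coset $P\eta G$ is open. The stabilizer $R_0=G\cap\eta^{-1}P\eta$ is the product of $F^\times$, ${\bf a}(F^\times)$ and $U_0=\{{\bf n}(x)\mid\tr x=0\}$ (see \cite{PSR87}). Finally, $G=(B\cap G)K_1$, and every element of $(B\cap G)/F^\times$ is uniquely of the form ${\bf t}(y){\bf n}(x)$.

\subsection{Local zeta integrals and their gamma factor}\label{SS:zeta}
Let $I(\omega,s)$ be the space of smooth functions on $H$ satisfying
\[
f(ph)=\omega\big(\nu(p)\det A(p)^{-1}\big)\,\big|\nu(p)^3\det A(p)^{-2}\big|^{s+1/2}f(h)\qquad(p\in P),
\]
with $H$ acting by right translation $\rho$. Put
\[
\theta=\omega\,|\cdot|^{2s-1}.
\]
Then $f(ph)=\theta^{-1}(\det A(p))\,|\det A(p)|^{-2}f(h)$ when $\nu(p)=1$. Passing from $(\omega,s)$ to $(\omega^{-1},1-s)$ inverts $\theta$.

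Let $J$ be the antidiagonal $3\times3$ permutation matrix and ${\rm w}=\left(\begin{smallmatrix}0&-J\\J&0\end{smallmatrix}\right)$. The operator $M^*:I(\omega,s)\to I(\omega^{-1},1-s)$ is
\[
M^*=\gamma(2s-2,\omega)\,\gamma(4s-3,\omega^2)\,M,\qquad Mf(h)=\omega(\nu(h))\int_Uf({\rm w}^{-1}uh)\,du .
\]
The integral converges for $\Re(s)>1$ and continues meromorphically. The Haar measure $du$ is fixed by requiring $M^*\circ M^*={\rm id}$. The lower left blocks of $w$ and ${\rm w}^{-1}$ are $(\tr e_ie_j)$ and $-J$, with determinants $\Delta$ and $1$. Therefore
\begin{equation}\label{E:M}
Mf(h)\doteq\theta(\Delta)\,\omega(\nu(h))\int_\Y f(w{\bf u}(Y)h)\,dY ,
\end{equation}
where $\doteq$ denotes equality up to a positive constant independent of $s$ and of the functions involved, and the same for $\omega$ and $\omega^{-1}$.

For a Whittaker function $W$ of $\Pi$ put $W^\vee=(\omega_\Pi^{-1}\circ\det)\,W$ and
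\[
Z(f,W)=\int_{F^\times U_0\backslash G}f(\eta g)W(g)\,dg .
\]
We have $f(\eta\,{\bf a}(t)g)=|t|^{s+1/2}f(\eta g)$ for $t\in F^\times$, and ${\bf a}(t)$ has modulus $|t|^2$ on $U_0$. Hence
\begin{equation}\label{E:unfold}
Z(f,W)=\int_{R_0\backslash G}f(\eta g)\int_{F^\times}W({\bf a}(t)g)\,|t|^{s-3/2}\,d^\times t\,dg .
\end{equation}
By \cite[Proposition 3.1]{PSR87} and \cite[Proposition 4.2]{Ike89}, for $K$-finite holomorphic or meromorphic sections $f_s$ the integrals $Z(f_s,W)$ continue meromorphically, do not all vanish, and satisfy
\begin{equation}\label{E:FE}
Z(M^*f_s,W^\vee)=\gamma_\PSR(s,\As\Pi,\psi,\alpha)\,Z(f_s,W).
\end{equation}
This is the definition of $\gamma_\PSR$.

\begin{lemma}\label{L:reduction}
The validity of Theorem~\ref{T:main} is unaffected by twisting the $\pi_i$ by complex powers of $|\det|_{E_i}$. For non-archimedean $F$, it does not depend on $\alpha$ or $\psi$.
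\end{lemma}

\begin{proof}
Such a twist multiplies $W|_G$ by $|\nu|^z$ for some $z\in\C$. Absorbing this factor into the section shows that both sides of the theorem undergo the shift $s\mapsto s+z$.

A change of $\alpha$ does not affect $Z$. By \eqref{E:M} and the normalization $M^*\circ M^*={\rm id}$, it does not affect $\theta(\Delta)^{-1}M^*$ either.

Replace $\psi(x)$ by $\psi(ax)$ and $W(g)$ by $W({\bf a}(a)g)$. By \eqref{E:unfold}, $Z(f,W)$ is multiplied by $|a|^{3/2-s}$, and $Z(f',W^\vee)$ by $\omega(a)|a|^{s+1/2}$ for $f'\in I(\omega^{-1},1-s)$. The two Tate factors in $M^*$ acquire $\theta(a)^3|a|^{-3}$, and the normalization of $du$ removes $|a|^{-3}$. So $\gamma_\PSR$ is multiplied by $\theta(a)^4$. The same is true of the Galois factor, by its dimension and determinant.
\end{proof}

For the rest of this section we assume that $\omega_\Pi$ is unitary, and write $\sigma=\Re(s)$. For $h\in H$, let $\|h\|$ be the largest absolute value of a $3\times3$ minor of its last three rows. Since $P\backslash H$ is compact, every $f\in I(\omega,s)$ satisfies
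\begin{equation}\label{E:height}
|f(h)|\ll\big(|\nu(h)|^{3/2}/\|h\|\big)^{2\sigma+1}.
\end{equation}

\begin{lemma}\label{L:convergence}
For a holomorphic section $f_s$, the integral $Z(f_s,W_\lambda)$ converges absolutely and is holomorphic in $(s,\lambda)$ on the convex domain $\sigma>3r(\lambda)$.
\end{lemma}

\begin{proof}
Write $g={\bf n}(x){\bf t}(y)k$ with $k\in K_1$, and put $z=y/y^\#$. The map $y\mapsto z$ has finite kernel and open image. The measure is $|z|_E^{-1}\,d(\tr x)\,d^\times y\,dk$, and $|W_\lambda(g)|=|W_\lambda({\bf a}(z)k)|$.

Over a splitting field, the minors of $\eta\,{\bf n}(x){\bf t}(y)$ include, up to non-zero constants, $\N(y^\#)\tr x$ and the three conjugates of $\N(y^\#)z$. The largest of three positive numbers is at least their geometric mean, so \eqref{E:height} gives
\[
|f_s(\eta g)|\ll|z|_E^{\sigma+1/2}\max\big\{|\tr x|,\ |z|_E^{1/3}\big\}^{-2\sigma-1}.
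\]
Integrating over $\tr x\in F$ leaves $\int_{K_1}\int_{E^\times}|W_\lambda({\bf a}(z)k)|\,|z|_E^{\sigma/3-1/2}\,d^\times z\,dk$. Now apply Lemma~\ref{L:Whittaker}.
\end{proof}

\begin{lemma}\label{L:deformation}
Let $F$ be non-archimedean and $c\in\R$. Suppose that, for $\lambda$ in a dense subset of $\D_c$, the representation $\Pi_\lambda$ is irreducible and satisfies Theorem~\ref{T:main}. Then $\Pi$ satisfies it too.
\end{lemma}

\begin{proof}
Take a family $W_\lambda$ such that $W_0$ belongs to $\Pi$ and $W_0(1)=1$. Replace $W_\lambda(g)$ by the average of $\psi_E(-x)W_\lambda(g{\bf n}(x))$ over a large lattice in $E$. Then $y\mapsto W_\lambda({\bf a}(y))$ is $W_\lambda(1)$ times the indicator function of a fixed small neighbourhood of $1$.

Let $G'$ be a small compact open subgroup of $G$ that fixes every $W_\lambda$. Let $f_s$ be supported on $P\eta G'$ and equal to a positive constant on $\eta G'$. By \eqref{E:unfold}, we can choose this constant so that $Z(f_s,W_\lambda)=W_\lambda(1)$ for all $s$ and $\lambda$.

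Fix a ball in $\D$ that contains $0$ and meets $\D_c$. For $\sigma\ll0$, away from the poles of $M^*$, the function
\[
\lambda\longmapsto Z(M^*f_s,W_\lambda^\vee)-\Gamma(s,\lambda)W_\lambda(1)
\]
is holomorphic on this ball by Lemma~\ref{L:convergence}. By hypothesis and continuity it vanishes on $\D_c$, hence identically. Put $\lambda=0$ and use \eqref{E:FE}.
\end{proof}

\subsection{The principal series calculation}
Assume now that no $\pi_i$ is supercuspidal. Write $\Pi_\lambda=\Ind(\chi_1,\chi_2)$, where $\chi_1,\chi_2$, and hence $\mu_1,\mu_2$, depend on $\lambda$. For $f\in I(\omega,s)$ put
\[
\ell(f)=\int_{E^\times}\int_Ef(w{\bf u}(Y_{x,y}))\,\mu_1(y)|y|_E^s\,dx\,d^\times y .
\]

\begin{lemma}\label{L:orbit}
Put $\bar r=\sum_id_ir_i$. On the non-empty open set of $(s,\lambda)$ where all $r_i>1/2$ and $3r(\lambda)<\sigma<1+\bar r$, the integral $\ell$ converges absolutely, and
\begin{equation}\label{E:orbit}
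\gamma(s,\chi_2|_{F^\times})\,Z(f,W_\varphi)=\int_{K_1}\ell(\rho(k)f)\,\varphi(k)\,dk
\end{equation}
for all $f\in I(\omega,s)$ and $\varphi\in\Pi_\lambda$. The Haar measure $dk$ does not depend on $s$ or on the characters.
\end{lemma}

\begin{proof}
With respect to $dx\,dy$, the kernel of $\ell$ has absolute value $\prod_i|y_i|_{E_i}^{b_i}$, where $b_i=\sigma-1+2r_i-\bar r>0$ and $\sum_id_ib_i=3\sigma-3-\bar r$. By \eqref{E:height}, the integrand is $O(\|w{\bf u}(Y)\|^{\sigma-\bar r-4})$. Now $\|w{\bf u}(Y)\|^{-t}$ is integrable for $t>3$, this being the convergence of $M$. So $\ell(\rho(k)f)$ converges absolutely, uniformly in $k$.

Let $h_g(\tau)$ be the integral of $\varphi(w{\bf n}(x)g)$ over the plane $\tr x=\tau$. This is an integrable function on $F$, and $W_\varphi({\bf a}(t)g)=\chi_2(t)|t|^{3/2}\check h_g(t)$ for $t\in F^\times$. Since $0<\sigma-\bar r<1$, \eqref{E:Tate} gives
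\begin{equation}\label{E:inner}
\gamma(s,\chi_2|_{F^\times})\int_{F^\times}W_\varphi({\bf a}(t)g)|t|^{s-3/2}\,d^\times t=\int_E\varphi(w{\bf n}(x)g)\,\chi_2^{-1}(\tr x)|\tr x|^{-s}\,dx ,
\end{equation}
provided both sides converge absolutely. Write $x=(3t)^{-1}+x_0$ with $\tr x_0=0$, and put $q={\bf a}(t){\bf n}(x_0)\in R_0$. Then
\[
f(\eta qg)\,\varphi(w{\bf n}(1/3)qg)=\chi_2(t)|t|^{s-1}f(\eta g)\,\varphi(w{\bf n}(x)g),
\]
and $|t|\,dx=d^\times t\,dx_0$ is a left Haar measure on $R_0/F^\times$. Inserting \eqref{E:inner} into \eqref{E:unfold}, we obtain
\[
\gamma(s,\chi_2|_{F^\times})Z(f,W_\varphi)\doteq\int_{F^\times\backslash G}f(\eta g)\,\varphi(w{\bf n}(1/3)g)\,dg=\int_{F^\times\backslash G}f(\eta\,{\bf n}(-1/3)w^{-1}g)\,\varphi(g)\,dg .
\]

For $a\in F$ and $\tr b=0$ we have
\[
(0,a+b)\,\eta\,{\bf n}(-1/3)w^{-1}=(a-b,3a)=(0,a-b)\,w{\bf u}(Y_{1,1}).
\]
The map $a+b\mapsto a-b$ has determinant $1$. So $\eta\,{\bf n}(-1/3)w^{-1}$ may be replaced by $w{\bf u}(Y_{1,1})$ in the last integral.

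Now write $g={\bf t}(y){\bf n}(x)k$, so that $dg\doteq d^\times y\,dx\,dk$. Conjugation by ${\bf t}(y)$ sends $Y_{1,1}$ to the map $c\mapsto y^\#\tr(c/y)$, which is $Y_{y^\#/y,\,y}$. Hence
\[
f(w{\bf u}(Y_{1,1})g)=|y|_E^{s+1/2}f(w{\bf u}(Y_{x+y^\#/y,\,y})k),\qquad \varphi(g)=\mu_1(y)|y|_E^{-1/2}\varphi(k).
\]
A translation in $x$ gives \eqref{E:orbit}.

It remains to justify \eqref{E:inner} for almost every $g$ with $f(\eta g)\ne0$. Its left side converges absolutely by Lemma~\ref{L:convergence}. For its right side, make the same changes of variables with absolute values and use the convergence of $\ell$.
\end{proof}

A Schwartz function $\Phi$ on $\Y$ defines a smooth section $f_\Phi$, entire in $s$, which vanishes outside $PwU$ and satisfies $f_\Phi(w{\bf u}(Y))=\Phi(Y)$. We use the same notation in $I(\omega^{-1},1-s)$. Put $\check\Phi(T)=\int_\Y\Phi(Y)\psi(-\Tr TY)\,dY$.

\begin{lemma}\label{L:multiplier}
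Let $T_0\in\Y$ be invertible, and suppose that the quadratic form $c\mapsto\tr(c\,T_0(c))$ is isotropic. If $\check\Phi$ is supported in a small enough neighbourhood of $T_0$, then $M^*f_\Phi=f_{\Phi'}$, where
\[
\check\Phi'(T)=\theta(\Delta)\,\theta^{-1}(4\det T)\,\check\Phi(T).
\]
\end{lemma}

\begin{proof}
We may assume $\sigma>1$. Put $\xi=\theta|\cdot|^{-2}$ and $\xi_j=\xi|\cdot|^j$, so that $\wt(\xi)>-1$ and $\xi_2=\theta$. For invertible $Y$ we have $w{\bf u}(Y)w=p\,w{\bf u}(-Y^{-1})$ with $\nu(p)=1$ and $A(p)=Y$. The substitution $Y\mapsto Y^{-1}$, with Jacobian $|\det Y|^{-4}$, turns \eqref{E:M} into a convolution:
\[
Mf_\Phi(w{\bf u}(Y_0))\doteq\theta(\Delta)\int_\Y\xi(\det Y)\,\Phi(Y_0-Y)\,dY .
\]
We claim that near $T_0$ the Fourier transform of the distribution $\xi(\det Y)$ is
\begin{equation}\label{E:Sym3}
\doteq\gamma(1,\xi)^{-1}\gamma(3,\xi^2)^{-1}\,\xi_2^{-1}(4\det T).
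\end{equation}
The two Tate factors here cancel those in $M^*$. Since $PwU$ is dense, the claim gives the lemma up to a positive constant. Applying the result twice shows that the square of this constant is $1$.

To prove \eqref{E:Sym3}, represent $T$ by the Gram matrix of its quadratic form in some basis, and $Y$ by its Gram matrix in the dual basis. This multiplies $\det T$ and $\det Y$ by mutually inverse constants, and so alters \eqref{E:Sym3} only by a positive constant. Choose the basis so that, for $T$ near $T_0$, the upper left block $T'=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ is non-degenerate and split, with $a\neq0$.

First consider $\xi(\det Y')$ on symmetric $2\times2$ matrices. In the coordinates $Y'=\left(\begin{smallmatrix}p+qv^2&qv\\qv&q\end{smallmatrix}\right)$ we have
\[
\det Y'=pq,\qquad dY'=|q|\,dp\,dq\,dv,\qquad \Tr T'Y'=ap+q(av^2+2bv+c).
\]
Applying \eqref{E:Tate} in $p$ and in $q$, we find that its Fourier transform is
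\[
D(T')=\gamma(1,\xi)^{-1}\gamma(2,\xi)^{-1}\,\xi_1^{-1}(a)\int_F\xi_2^{-1}(av^2+2bv+c)\,dv .
\]
This is to be read after pairing with a test function of $T'$. The integrand is then meromorphic in $\xi$ and is $O(|v|^{-2\wt(\xi)-4})$ for large $v$. So the expression continues to $\wt(\xi)>-3/2$. For $-3/2<\wt(\xi)<-1$ it converges pointwise. Move the two roots of the quadratic polynomial to $0$ and $1$, and apply \eqref{E:beta} with $\chi=\xi_1^{-1}$. The result is
\[
D(T')=\gamma(2,\xi)\,\gamma(1,\xi)^{-1}\gamma(3,\xi^2)^{-1}\,\xi_{3/2}^{-1}(4\det T').
\]

Now write
\[
Y=\bp Y'&u\\{}^tu&z\ep,\qquad T=\bp T'&e\\{}^te&t\ep,\qquad \xi(\det Y)=\xi(z)\,\xi\big(\det(Y'-u\,{}^tu/z)\big),
\]
and take the partial Fourier transforms in $Y'$, $u$ and $z$ in turn. The first gives $\xi(z)D(T')\psi(-{}^tuT'u/z)$. The second is a Gaussian integral for a split binary form, so its Weil index is $1$. It gives
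\[
\xi_1(z)\,D(T')\,|4\det T'|^{-1/2}\,\psi(z\,{}^teT'^{-1}e).
\]
Since $t-{}^teT'^{-1}e=\det T/\det T'\ne0$, the third gives
\[
\gamma(2,\xi)^{-1}\,\xi_2^{-1}(\det T/\det T')\,D(T')\,|4\det T'|^{-1/2},
\]
which is \eqref{E:Sym3}.
\end{proof}

\begin{prop}\label{P:principal}
Theorem~\ref{T:main} holds if no $\pi_i$ is supercuspidal. In particular, it holds for archimedean $F$.
\end{prop}

\begin{proof}
Let $\ell^\vee$ be the form $\ell$ attached to $(1-s,\chi_2^{-1},\chi_1^{-1})$ in place of $(s,\chi_1,\chi_2)$. Its kernel is $\mu_2^{-1}(y)|y|_E^{1-s}$. We have $W_\varphi^\vee=W_{\varphi^\vee}$, where $\varphi^\vee=(\omega_\Pi^{-1}\circ\det)\,\varphi$ lies in $\Ind(\chi_2^{-1},\chi_1^{-1})$ and agrees with $\varphi$ on $K_1$. Thus Lemma~\ref{L:orbit} applies to both sides of \eqref{E:FE}. Everything said about $\ell$ in Step~1 holds equally for $\ell^\vee$.

{\bf Step 1. Continuation of $\ell$.}
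If $F$ is non-archimedean, fix $\lambda\in\D_1$. Then $\Pi_\lambda$ is irreducible. For $\varphi$ supported in a small neighbourhood of $B$ with $\varphi(1)=1$, the right side of \eqref{E:orbit} is a positive multiple of $\ell(f_s)$. Hence $\ell(f_s)$ is meromorphic in $s$, and \eqref{E:orbit} holds for all $s$.

If $F$ is archimedean, we use the theorem of Atiyah and Bernstein--Gelfand \cite{Ati70,BG69}: a product of complex powers of non-zero, non-negative real analytic functions on a connected manifold extends to a meromorphic family of distributions in the exponents. Transfer the integral $\ell$ to $K\cap\Sp(V)$. If $(C_1\ C_2)$ denotes the last three rows of $k$, then the matrix of $Y$ is $C_1^{-1}C_2$, and the kernel is a product of characters evaluated at $\det C_1$ and at the components of $y\det C_1$. These are polynomials in $k$, and only the absolute-value exponents of the characters vary with $(s,\lambda)$. So $\ell$ extends to a family of continuous linear forms, meromorphic on $\C\times\D$.

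By \eqref{E:orbit} and Lemma~\ref{L:convergence}, $Z(f_s,W_\lambda)$ then extends meromorphically to $\C\times\D$. It is holomorphic for $\sigma>3r(\lambda)$. Hence it restricts on \emph{every} line $\C\times\{\lambda\}$ to the usual continuation in $s$. Fix $\lambda$ such that $\Pi_\lambda$ is irreducible and this line is not contained in the polar set of $\ell$ or $\ell^\vee$. Such $\lambda$ are dense in $\D$.

{\bf Step 2. The theorem for $\Pi_\lambda$.}
Insert \eqref{E:orbit} into both sides of \eqref{E:FE}, for $s$ in general position. The functions $k\mapsto\ell(\rho(k)f)$ and $k\mapsto\ell^\vee(M^*\rho(k)f)$ are continuous, and transform under $B\cap K_1$ inversely to $\varphi$. As $\varphi$ is arbitrary, we obtain
\begin{equation}\label{E:ellFE}
\gamma(1-s,\chi_1^{-1}|_{F^\times})^{-1}\,\ell^\vee(M^*f)=\gamma_\PSR(s,\As\Pi_\lambda,\psi,\alpha)\,\gamma(s,\chi_2|_{F^\times})^{-1}\,\ell(f)
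\end{equation}
for $K$-finite $f$. By continuity this holds for all smooth $f$.

For $z\in E$ put $T_z=Y_{0,z/2}$. Then
\[
\Tr(T_zY_{x,y})=\tr(zy),\qquad4\det T_z=\N(z),\qquad\tr(c\,T_z(c))=\tr(zc^\#).
\]
Choose $z_0\in E^\times$ of trace zero. The form attached to $T_{z_0}$ vanishes at $c=1$, so Lemma~\ref{L:multiplier} applies to $T_0=T_{z_0}$. With $\Phi,\Phi'$ as in that lemma, put $h(y)=\int_E\Phi(Y_{x,y})\,dx$, and define $h'$ from $\Phi'$ in the same way. Then $\check h(z)=\check\Phi(T_z)$ has compact support in $E^\times$, and
\[
\check h'(z)=\theta(\Delta)\,\theta^{-1}(\N z)\,\check h(z).
\]
Both $\ell(f_\Phi)$ and $\ell^\vee(f_{\Phi'})$ are Tate integrals, of $h$ and $h'$ respectively. Put
\[
\mathcal I(s)=\int_{E^\times}\check h(z)\,\mu_1^{-1}(z)|z|_E^{1-s}\,d^\times z ,
\]
which is not identically zero for suitable $\Phi$. Since $\theta\circ\N=\mu_1\mu_2|\cdot|_E^{2s-1}$, formula \eqref{E:Tate} over $E$ gives
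\[
\ell(f_\Phi)=\gamma(1-s,\mu_1^{-1})\,\mathcal I(s),\qquad\ell^\vee(M^*f_\Phi)=\theta(\Delta)\,\gamma(s,\mu_2)\,\mathcal I(s).
\]
Substituting in \eqref{E:ellFE}, we find
\[
\gamma_\PSR(s,\As\Pi_\lambda,\psi,\alpha)=\theta(\Delta)\,\frac{\gamma(s,\chi_2|_{F^\times})\,\gamma(s,\mu_2)}{\gamma(1-s,\chi_1^{-1}|_{F^\times})\,\gamma(1-s,\mu_1^{-1})}.
\]
We have $\mu_1(-1)=\chi_1(-1)$, because $(-1)^\#=1$. By \eqref{E:Tate} and \eqref{E:Galois}, the right side is therefore $\Gamma(s,\lambda)$.

{\bf Step 3. Specialization.}
If $F$ is non-archimedean, apply Lemma~\ref{L:deformation} with $c=1$. If $F$ is archimedean, the identity $Z(M^*f_s,W_\lambda^\vee)=\Gamma(s,\lambda)Z(f_s,W_\lambda)$ holds for a dense set of $\lambda$. It is therefore an identity of meromorphic functions on $\C\times\D$, and by Step~1 we may restrict it to $\lambda=0$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

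\subsection{Automorphic $L$-functions}
Say that a cuspidal automorphic representation of $\GL_2$ over a number field is \emph{of Weil type} if it corresponds at every place to one two-dimensional representation of the global Weil group.

\begin{lemma}\label{L:product}
Let $\bm E=\prod_i\bm E_i$ be an \'etale cubic algebra over a number field $\bm F$, and let $\bm\Pi=\bigotimes_i\bm\pi_i$ with each $\bm\pi_i$ cuspidal of Weil type. If Theorem~\ref{T:main} holds for $\bm\Pi_v$ at all places $v$ of $\bm F$ other than a finite place $v_0$, then it holds for $\bm\Pi_{v_0}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:reduction}, we may use a global basis $\bm\alpha$ and a global additive character $\bm\psi$. For every large enough finite set $S$ of places, the partial $L$-function satisfies
\[
L^S(s,\As\bm\Pi)=\prod_{v\in S}\gamma_\PSR(s,\As\bm\Pi_v,\bm\psi_v,\bm\alpha)\cdot L^S(1-s,\As\bm\Pi^\vee).
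\]
This is the functional equation of Garrett's integral \cite{PSR87,Ike89}. It combines the functional equation of the Siegel Eisenstein series with the unfolding \cite[\S\,2]{PSR87} and the unramified formula \cite[Theorem 3.1]{PSR87}.

On the other hand, $L^S(s,\As\bm\Pi)$ is the partial $L$-function of an eight-dimensional representation of the Weil group of $\bm F$. So the same equation holds with $\gamma(s,\As\bm\Pi_v,\bm\psi_v)$ in place of $\gamma_\PSR$ \cite[\S\,3.5]{Tat79}. The product over $v\in S$ of the remaining factors in Theorem~\ref{T:main} is $1$ by the product formula. Cancel the places $v\ne v_0$.
\end{proof}

Let $\bm k$ be a number field with only one place $v_0$ above a prime $p$, and let $k$ be its completion there. Call a representation of $\GL_2(k)$ \emph{global} if some unramified twist of it is the $v_0$-component of a cuspidal representation $\bm\pi$ of Weil type. When $p$ is odd, we also require that $\bm\pi$ be supercuspidal at no other place.

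\begin{lemma}\label{L:globalize}
Every supercuspidal representation of $\GL_2(k)$ is global. If $\chi_1,\chi_2$ are unitary, then $\Ind(\chi_1|\cdot|^\lambda,\chi_2|\cdot|^{-\lambda})$ is global for a dense set of $\lambda\in\sqrt{-1}\,\R$.
\end{lemma}

\begin{proof}
Let $l$ be an \'etale quadratic $k$-algebra and $\kappa$ a unitary character of $l^\times$. Choose a quadratic field extension $\bm l/\bm k$ with $\bm l\otimes_{\bm k}k=l$. Let $C$ be the product of the unit groups of $\bm l$ at the finite places not above $p$. The map
\[
l^\times\times C\longrightarrow\A_{\bm l}^\times/\bm l^\times
\]
is injective, because the ideles involved are trivial at infinity. So its Pontryagin dual has dense image. The characters that are trivial on $C$ and agree with $\kappa$ on $\o_l^\times$ form an open set, since $\o_l^\times\times C$ is compact. Thus a dense set of the unitary unramified twists of $\kappa$ extend to Hecke characters $\bm\kappa$ that are unramified at all finite places not above $p$.

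Discard the twists that are invariant under the involution of $l/k$. Then $\Ind_{\bm l}^{\bm k}\bm\kappa$ is irreducible, and it corresponds to a cuspidal representation of Weil type \cite[\S\,12]{JL}. It is reducible at every finite $v\ne v_0$, because an unramified character is Galois invariant.

For $l=k\times k$ this proves the second assertion. For $l$ a field it proves the first assertion for induced parameters. If $p$ is odd, all irreducible parameters are induced \cite[\S\,34]{BH}.

It remains to treat $p=2$ and a parameter $\phi$ whose projective image is $A_4$ or $S_4$. The projectivization of $\phi$ is given by an \'etale quartic $k$-algebra. By Krasner's lemma, this is the completion of a quartic $\bm k$-algebra, so the projectivization extends to a homomorphism $\Gal(\overline{\bm k}/\bm k)\to S_4\subset{\rm PGL}_2(\C)$. By Tate's theorem \cite[\S\,6]{Ser77}, this lifts to $\GL_2(\C)$. At $v_0$ the lift is $\phi\otimes\chi$ for some character $\chi$. The lift is irreducible and has solvable projective image, so by Langlands and Tunnell \cite{Lan80,Tun81} it corresponds to a cuspidal representation, and does so at every place \cite[\S\,4]{Gel97}. Finally, twist by a Hecke character that agrees with $\chi^{-1}$ on $\o_k^\times$.
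\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
By Proposition~\ref{P:principal}, we may assume that $F$ is non-archimedean, of residue characteristic $p$. By Lemma~\ref{L:reduction}, we may assume that $\omega_\Pi$ is unitary. Krasner's lemma provides a number field $\bm F$ with $\bm F\otimes\mathbb Q_p=F$, and extensions $\bm E_i/\bm F$ with $\bm E_i\otimes_{\bm F}F=E_i$. Let $v_0$ be the unique place of $\bm F$ above $p$.

Apply Lemma~\ref{L:globalize} to each $\bm E_i$. For $\lambda$ in a dense subset of $\D_0$, an unramified twist of the irreducible representation $\Pi_\lambda$ is the component $\bm\Pi_{v_0}$ of some $\bm\Pi$ as in Lemma~\ref{L:product}.

Suppose that $p$ is odd. For $v\ne v_0$, the representation $\bm\Pi_v$ has no supercuspidal factor, so Proposition~\ref{P:principal} applies to it. By Lemmas~\ref{L:product} and~\ref{L:reduction}, the theorem holds for these $\Pi_\lambda$. By Lemma~\ref{L:deformation} with $c=0$, it holds for $\Pi$.

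Suppose that $p=2$. Every $v\ne v_0$ is archimedean or has odd residue characteristic, so the theorem is already proved for $\bm\Pi_v$. The same three lemmas give it for $\Pi$. \qed

\end{document}
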